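\documentclass{amsart}

\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\tC}{\widetilde C}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\title[Prym--Torelli for $\ZZ_3\times\ZZ_3$ coverings]{A short proof of the Prym--Torelli theorem for $\ZZ_3\times\ZZ_3$ coverings of genus 2 curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
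\subjclass[2020]{14H40, 14H30}
\keywords{Prym variety, Prym map, Torelli theorem, correspondences}

\begin{document}

\begin{abstract}
Bor\'owka and Shatsila proved that an unramified $\ZZ_3\times\ZZ_3$-covering of a genus 2 curve is determined by its polarised Prym variety. We give a short proof that treats isotropic and non-isotropic coverings together. The top curve lies on the square of a genus 4 curve with self-intersection $-6$, and the Prym variety determines its numerical class. The same argument works for every abelian group of order at least 9 other than $\ZZ_2^4$.
\end{abstract}

\maketitle

\section{Introduction}

The Prym--Torelli problem asks whether a covering of curves is determined by the polarised abelian variety attached to it. For a covering $f:\tC\to H$ of smooth connected complex projective curves, this variety is the Prym variety $P=P(f)$, the identity component of the kernel of the norm map $J\tC\to JH$. Its polarisation $\Theta_P$ is the restriction of the principal polarisation of $J\tC$, and $f\mapsto(P,\Theta_P)$ is called the Prym map.

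Suppose that $H$ has genus 2 and that $f$ is unramified and Galois with abelian group $G$. The Prym map is known to be injective for $G=\ZZ_2\times\ZZ_2$ \cite{BO}. For cyclic groups, the generic results of \cite{NOS,NOPS} were followed by global ones, for orders at least 6 that are not powers of an odd prime \cite{BNOS} and for prime orders at least 11 \cite{Sh}.

The group $\ZZ_3\times\ZZ_3$ was treated by Bor\'owka and Shatsila \cite{BS}. Such a covering is called isotropic if the Weil pairing of $JH[3]$ is trivial on $\ker f^*$, and non-isotropic otherwise. The moduli space $\cR_2^{\ZZ_3\times\ZZ_3}$ splits accordingly into two parts. Our purpose is to give a simpler proof of their main theorem.

\begin{thm}[Theorem \ref{main}]
Two unramified $\ZZ_3\times\ZZ_3$-coverings of genus 2 curves with isomorphic polarised Prym varieties are isomorphic. That is, both Prym maps
\[
\cP^{iso}:(\cR_2^{\ZZ_3\times\ZZ_3})^{iso}\to\cA_8^{(1,1,1,1,1,1,3,3)},\qquad
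\cP^{ni}:(\cR_2^{\ZZ_3\times\ZZ_3})^{ni}\to\cA_8^{(1,1,1,1,1,1,1,9)}
\]
are injective.
\end{thm}

Here is an outline of the proof. The composition $\tC\to H\to\PP^1$ is Galois, and the action of its group on $P$ can be read off from the polarisation. If $j$ is a lift of the hyperelliptic involution, then $(1+j)P$ is the Jacobian of the genus 4 curve $C=\tC/\langle j\rangle$, so $P$ determines $C$. Each $\s\in G\setminus\{1\}$ embeds $\tC$ in $C\times C$ as a correspondence. The endomorphism of $JC$ induced by this correspondence is visible on $P$, and it fixes the numerical class of the curve. This class has square $-6$, so it contains only one irreducible curve.

Several ingredients come from earlier work. Recovering a group from the automorphisms that fix the kernel of $\Theta_P$ is an idea of \cite[Proposition 3.1]{NOS}, which \cite[Proposition 3.1]{BS} applies to automorphisms of odd order. For cyclic coverings, \cite[Proposition 2.1]{BNOS} shows that it also yields the lifts of the hyperelliptic involution. Our Proposition \ref{group} adapts that result, with a shorter ending. The passage from $P$ to $JC$ and its endomorphisms follows the cyclic case, see \cite{NOS,NOPS} and \cite[Section 2]{Sh}. The embedding in $C\times C$ and its self-intersection appear in Albano and Pirola \cite[Section 2]{AP} and again in \cite[Section 4]{BS}, where they serve to prove that fibres are finite.

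What we add is the observation that the Prym variety determines the \emph{numerical class} of the embedded curve, so that negativity gives uniqueness instead of finiteness. The proof in \cite{BS} splits $P$ into four abelian surfaces, computes their polarisations, and locates twelve elliptic curves in them, with separate arguments for the two kinds of coverings. It then sorts these curves into quadruples by counting the kernel of an isogeny, and takes Galois closures. None of these steps occurs here. Nor do we need the intermediate quotients and Galois closures of \cite{BNOS}, or the theta-duality of \cite{NOPS,Sh}. All that we quote is the list of classical facts at the start of Section \ref{prelim}.

Since the argument uses very little about $G$, it also improves the generic finiteness proved in \cite[Theorem 1.2]{BS} to injectivity for all but finitely many groups.

\begin{thm}[Theorem \ref{abelian}]
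Let $G\not\simeq\ZZ_2^4$ be a finite abelian group of order at least 9. Then the Prym map of unramified $G$-coverings of genus 2 curves is injective.
\end{thm}

\section{Preliminaries}\label{prelim}

For a finite map $p$ of curves, we write $p_*$ for the norm map and $p^*$ for the pullback. An automorphism $a$ of a curve and the automorphism $a_*$ of its Jacobian are denoted by the same letter. Polarisations are classes in the N\'eron--Severi group, and $K(\Theta)$ is the kernel of the isogeny defined by $\Theta$. We use the following classical facts.

\begin{enumerate}
\item[(A)] \emph{Torelli theorem} \cite[Theorem 12.1]{Mi}. If $X,X'$ are curves of genus at least 2, then every polarised isomorphism $JX\to JX'$ equals $\pm u_*$ for an isomorphism $u:X\to X'$. Moreover, $\Aut(X)$ acts faithfully on $JX$.
\item[(B)] \cite[Section 12.1]{BL}. Let $Y,P$ be complementary abelian subvarieties of a principally polarised abelian variety $(J,\Theta)$, such as $f^*JH$ and $P(f)$ in $J\tC$. Then $K(\Theta|_P)=Y\cap P$, the addition map $\mu:Y\times P\to J$ is an isogeny, and $\mu^*\Theta$ is the product of $\Theta|_Y$ and $\Theta|_P$.
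\item[(C)] \cite[Proposition 11.4.3 and Lemma 12.3.1]{BL}. Let $\pi:X\to C$ be a double covering with involution $j$. Then $\pi^*\pi_*=1+j$, and $\Theta_X$ pulls back to $2\Theta_C$ under $\pi^*$. If $\pi$ is ramified, then $\pi^*$ is injective.
\item[(D)] \emph{Seesaw principle} \cite[Section 5]{Mu}. If the restrictions of a line bundle on $C\times C$ to the curves $\{c\}\times C$ are all isomorphic, then the bundle has the form $L_1\boxtimes L_2$.
\end{enumerate}

Let $f:\tC\to H$ be an unramified Galois covering of a genus 2 curve with group $G\simeq\ZZ_3\times\ZZ_3$, so that $\tC$ has genus 10. Let $\iota$ be the hyperelliptic involution of $H$, and let $F\supset G$ be the deck group of $\tC\to H\to H/\langle\iota\rangle=\PP^1$. The first lemma is well known, compare \cite{Ri}.

\begin{lem}\label{lifts}
The subgroup $G$ has index 2 in $F$. Every $j\in F\setminus G$ is an involution lifting $\iota$, and $j\s j=\s^{-1}$ for all $\s\in G$. The curve $\tC/\langle j\rangle$ has genus 4, and $j$ has six fixed points.
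\end{lem}

\begin{proof}
Let $x\in\tC$ lie over a Weierstrass point. The monodromy $\pi_1(H,f(x))\to G$ factors through $H_1(H,\ZZ)$, on which $\iota$ acts as $-1$. Hence $\iota$ has a unique lift $j_x$ fixing $x$, and conjugation by $j_x$ inverts $G$. The element $j_x^2\in G$ fixes $x$, so it is trivial. Since $F\setminus G=Gj_x$, the first two assertions follow.

For $\s\in G$ we have
\begin{equation}\label{stab}
j_{\s x}=\s j_x\s^{-1}=\s^2j_x.
\end{equation}
Squaring is a bijection of $G$, so each $j\in F\setminus G$ fixes exactly one point over each of the six Weierstrass points. It has no other fixed points, and the Riemann--Hurwitz formula gives the genus.
\end{proof}

Fix $j\in F\setminus G$ and let $\pi:\tC\to C=\tC/\langle j\rangle$ be the quotient map. For $\s\in G\setminus\{1\}$ put
\[
\gamma_\s=(\pi,\pi\s):\tC\to C\times C,\qquad \Gamma_\s=\gamma_\s(\tC).
\]

\begin{lem}\label{negative}
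The map $\gamma_\s$ is an embedding and $\Gamma_\s^2=-6$.
\end{lem}

\begin{proof}
The two components of $\gamma_\s$ are double coverings, with involutions $j$ and $\s^{-1}j\s=j\s^2$. If $\gamma_\s$ identified $x$ with another point, or had zero differential at $x$, we would have $jx=j\s^2x$. This is impossible, because $\s^2\neq1$ and $G$ acts freely. Both projections of $\Gamma_\s$ have degree 2, so adjunction gives
\[
\Gamma_\s^2=\deg K_{\tC}-K_{C\times C}\cdot\Gamma_\s=\deg K_{\tC}-4\deg K_C=18-24=-6.\qedhere
\]
\end{proof}

The next lemma shows that such a curve is determined by its action on $JC$.

\begin{lem}\label{rigid}
Let $\Gamma,\Gamma'\subset C\times C$ be smooth irreducible curves whose projections $p,q:\Gamma\to C$ and $p',q':\Gamma'\to C$ all have degree 2. If $q_*p^*=q'_*p'^*$ in $\End(JC)$ and $\Gamma^2<0$, then $\Gamma=\Gamma'$.
\end{lem}

\begin{proof}
The restriction of $\cO(\Gamma-\Gamma')$ to $\{c\}\times C$ is $\cO_C(q_*p^*c-q'_*p'^*c)$. Applying the hypothesis to differences $c_1-c_2$, we see that it does not depend on $c$. By (D), $\cO(\Gamma-\Gamma')\simeq L_1\boxtimes L_2$, and both $L_i$ have degree $2-2=0$. Therefore $\Gamma\cdot\Gamma'=\Gamma^2<0$, which cannot happen for two distinct irreducible curves.
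\end{proof}

\section{Proof of the main theorem}\label{proofsection}

We first recover $F$ from the polarised Prym variety. Let $\eps:F\to\{\pm1\}$ be the character with kernel $G$, and put
\[
N=\{\psi\in\Aut(P,\Theta_P):\ \psi\text{ is the identity on }K(\Theta_P)\}.
\]

\begin{prop}\label{group}
The map $\rho(a)=\eps(a)\,a|_P$ is an isomorphism of groups $F\to N$.
\end{prop}

\begin{proof}
Let $Y=f^*JH$. Since $\iota$ acts on $JH$ as $-1$, an element $a\in F$ acts on $Y$ as $\eps(a)$. Thus the polarised automorphism $\eps(a)a$ of $J\tC$ is the identity on $Y$. It therefore preserves the complement $P$ and fixes $K(\Theta_P)=Y\cap P$ pointwise. So $\rho$ is a homomorphism to $N$.

If $\rho(a)=\id$, then $a$ acts as $\eps(a)$ on $Y+P=J\tC$. By faithfulness $a$ is central in $F$, so $a\in G$ by Lemma \ref{lifts}. Then $a$ acts trivially on $J\tC$, and $a=1$.

Now let $\psi\in N$. By (B), the automorphism $(\id,\psi)$ of $Y\times P$ preserves $\mu^*\Theta_{\tC}$ and fixes $\ker\mu=\{(x,-x):x\in K(\Theta_P)\}$ pointwise. It descends to an automorphism $\widetilde\psi$ of $J\tC$, which is polarised because $\mu^*$ is injective on N\'eron--Severi groups. By (A), $\widetilde\psi=ea$ with $e=\pm1$ and $a\in\Aut(\tC)$.

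As $\widetilde\psi$ is the identity on $Y$, we have $a^*f^*=ef^*$ on $JH$, hence on $H^1(H,\ZZ)$, and hence on holomorphic 1-forms. If $\omega_1,\omega_2$ is a basis of $H^0(K_H)$, it follows that $a$ preserves the function $f^*(\omega_1/\omega_2)$. But $\omega_1/\omega_2$ is the hyperelliptic map $H\to\PP^1$, so $a\in F$. Restricting to $Y$ gives $e=\eps(a)$, and so $\psi=\rho(a)$.
\end{proof}

\begin{thm}\label{main}
Let $f:\tC\to H$ and $f':\tC'\to H'$ be unramified $\ZZ_3\times\ZZ_3$-coverings of genus 2 curves. If there is an isomorphism $\phi:(P,\Theta_P)\to(P',\Theta_{P'})$ of their Prym varieties, then $f$ and $f'$ are isomorphic. In particular, $\cP^{iso}$ and $\cP^{ni}$ are injective.
\end{thm}

\begin{proof}
Objects attached to $f'$ are marked with a prime.

\smallskip
\emph{Step 1: the groups.} Conjugation by $\phi$ maps $N$ onto $N'$, so by Proposition \ref{group} it induces an isomorphism $F\to F'$, written $a\mapsto a'$. This isomorphism maps $G$ onto $G'$, since these are the subgroups generated by the elements of order greater than 2. Hence $\eps'(a')=\eps(a)$, the signs cancel, and
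\begin{equation}\label{equivariant}
\phi\circ a=a'\circ\phi\quad\text{on $P$, for all }a\in F.
\end{equation}

\smallskip
\emph{Step 2: the quotient curves.} Fix $j\in F\setminus G$, and let $\pi:\tC\to C$ and $\pi':\tC'\to C'$ be the quotients by $j$ and $j'$. Since $1+j$ vanishes on $f^*JH$, we have
\begin{equation}\label{image}
\pi^*JC=(1+j)J\tC=(1+j)P\subset P,
\end{equation}
and likewise for $f'$. By \eqref{equivariant}, $\phi$ maps $\pi^*JC$ onto $\pi'^*JC'$. Both double coverings are ramified, so by (C) this gives an isomorphism $JC\to JC'$ matching $2\Theta_C$ with $2\Theta_{C'}$, and hence $\Theta_C$ with $\Theta_{C'}$. By (A) it equals $\pm u_*$ for an isomorphism $u:C\to C'$. Replacing $\phi$ by $-\phi$ does not affect \eqref{equivariant}, so we may assume that the sign is $+$. We identify $C'$ with $C$ through $u$. Then
\[
\phi\circ\pi^*=\pi'^*.
\]

\smallskip
\emph{Step 3: the correspondences.} Let $\s\in G\setminus\{1\}$. The curves $\Gamma_\s$ and $\Gamma'_{\s'}$ now lie on the same surface $C\times C$. They induce the endomorphisms $T=\pi_*\s\pi^*$ and $T'=\pi'_*\s'\pi'^*$ of $JC$. By (C) and \eqref{equivariant},
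\[
\pi'^*T=\phi\,\pi^*T=\phi\,(1+j)\s\pi^*=(1+j')\s'\pi'^*=\pi'^*T'.
\]
Since $\pi'^*$ is injective, $T=T'$. Lemmas \ref{negative} and \ref{rigid} give
\begin{equation}\label{same}
\Gamma_\s=\Gamma'_{\s'}.
\end{equation}

\smallskip
\emph{Step 4: the coverings.} Equality \eqref{same} for one choice of $\s$ gives an isomorphism $\tC\to\tC'$ compatible with the first projection to $C$. So we may assume that $\tC'=\tC$ and $\pi'=\pi$. For an arbitrary $\s\in G\setminus\{1\}$, equality \eqref{same} now says that $\gamma'_{\s'}=\gamma_\s w$ for some $w\in\Aut(\tC)$, that is,
\[
\pi=\pi w,\qquad \pi\s'=\pi\s w.
\]
The first equation gives $w\in\langle j\rangle$, and the second gives $\s'\in\langle j\rangle\s w\subset F$. As $\s'$ has order greater than 2, it lies in $G$. Thus $G'=G$ in $\Aut(\tC)$, and both coverings are isomorphic to $\tC\to\tC/G$.
\end{proof}

\begin{rem}
The polarisation types serve only to name the targets of $\cP^{iso}$ and $\cP^{ni}$. For completeness we recall their computation from \cite[Section 2]{BS}. Put $B=\ker f^*$. Since $\Theta_{\tC}$ pulls back to $9\Theta_H$, we have $K(\Theta_P)=K(\Theta_{\tC}|_{f^*JH})\simeq B^\perp/B$, where the orthogonal is taken in $JH[9]$. This group is $\ZZ_3^4$ for an isotropic covering and $\ZZ_9^2$ otherwise.
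\end{rem}

\section{Other abelian coverings of genus 2 curves}

Now let $f:\tC\to H$ be an unramified Galois covering of a genus 2 curve with an abelian group $G$ of order $n$. Define $F$ as before. The first two assertions of Lemma \ref{lifts} and formula \eqref{stab} hold with the same proof. The number of fixed points may now depend on the lift of $\iota$, so we have to choose one.

\begin{lem}\label{choice}
If $n\geq9$ and $G\not\simeq\ZZ_2^4$, then some $j\in F\setminus G$ has $r$ fixed points with $0<r<n$. Moreover, $G$ is generated by its elements of order greater than 2.
\end{lem}

\begin{proof}
Let $G^2$ be the image of the squaring map of $G$, and let $2^k$ be the order of its kernel. As $G$ is a quotient of $H_1(H,\ZZ)$, we have $k\leq4$. By \eqref{stab}, the involutions $j_x$ with $x$ over a given Weierstrass point fill one coset of $G^2$, and each of them fixes $2^k$ points of that fibre.

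Since $\PP^1$ is simply connected, all the $j_x$ together generate $F$. The six cosets therefore generate $F/G^2\simeq\ZZ_2^{k+1}$, so at least $k+1$ of them are distinct. Take $j$ in one that occurs least often among the six. Then
\[
2^k\leq r\leq 2^k\left\lfloor\frac{6}{k+1}\right\rfloor.
\]
For $k\leq3$ this gives $r\leq8<n$. For $k=4$ it gives $r=16$, and $n>16$ because $G\not\simeq\ZZ_2^4$. Finally, $2^k<n$, so the kernel of squaring is a proper subgroup and its complement generates $G$.
\end{proof}

\begin{thm}\label{abelian}
Let $G\not\simeq\ZZ_2^4$ be a finite abelian group of order $n\geq9$. Two unramified $G$-coverings of genus 2 curves with isomorphic polarised Prym varieties are isomorphic.
\end{thm}

\begin{proof}
We repeat Section \ref{proofsection}, taking $j$ from Lemma \ref{choice} and letting $\s$ range over the elements of $G$ of order greater than 2. Such elements exist and generate $G$, so Proposition \ref{group} and Step 1 are unchanged.

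The Riemann--Hurwitz formula gives $2n=\deg K_{\tC}=2\deg K_C+r$, so $C$ has genus at least 2. By \eqref{equivariant} and \eqref{image}, the curve $C'$ has the same genus, so $j'$ also has $r>0$ fixed points. Hence Step 2 applies.

Since $\s^2\neq1$, the proof of Lemma \ref{negative} shows that $\gamma_\s$ and $\gamma'_{\s'}$ are embeddings and that
\[
\Gamma_\s^2=\deg K_{\tC}-4\deg K_C=2(r-n)<0.
\]
Steps 3 and 4 then identify $\tC'$ with $\tC$ in such a way that every $\s'$ lies in $G$. These elements generate $G'$, which has the same order as $G$, so $G'=G$.
\end{proof}

\begin{rem}
The conclusions of Lemma \ref{choice} also hold for $G=\ZZ_7$, where $r=6$ and $\Gamma_\s^2=-2$, so the proof gives injectivity in that case too. This disagrees with \cite{LO}, where the degree of that Prym map is stated to be 10. We have not located the source of the discrepancy. The theta-dual formula of \cite[Proposition 3.1]{Sh} agrees with our conclusion. In genus 2 and degree 7, a case outside the range of the theorem stated there, it gives a single point, which is the divisor class needed for the reconstruction.
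\end{rem}

\end{document}
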